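\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{Resolving Residual Intersections by Mapping Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\Jgen}{J_{\mathrm{gen}}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}

\begin{document}

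\maketitle

\begin{abstract}
A link of a perfect ideal is resolved by a mapping cone. We extend this construction to residual intersections. If $I$ has height $g$, satisfies $G_s$, and has $\Ext^j_R(R/I^{j-g},R)=0$ for $g<j\leq s$, we build a free resolution of every $s$-residual intersection of $I$ out of resolutions of $I,I^2,\dots,I^{s-g+1}$. The residual intersection need not be Cohen-Macaulay, and in the generic case the resolution is minimal. We deduce minimal generating sets, a formula for the depth, and a converse to Ulrich's criterion for Cohen-Macaulayness, and we apply the results to determinantal ideals of minors of any size.
\end{abstract}

\section{Introduction}\label{Intro}

Let $(R,\fm)$ be a Cohen-Macaulay local ring and let $I$ be an ideal of height $g$. Following Artin and Nagata \cite{AN}, a proper ideal $J$ is an \textit{$s$-residual intersection} of $I$ if $J=\fa:I$ for some $\fa=(a_1,\dots,a_s)\subseteq I$ and $\height(J)\geq s$. When $s=g$ we call $J$ a \textit{link} of $I$. This agrees with the usual notion if $R$ is Gorenstein and $I$ is unmixed. The \textit{generic} $s$-residual intersection is obtained by taking for the $a_i$ linear combinations of the generators of $I$ with indeterminate coefficients. The ideal $I$ satisfies $G_s$ if $\mu(I_\fp)\leq\height(\fp)$ for all primes $\fp\supseteq I$ of height less than $s$.

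For links, one construction answers most questions. If $I$ is perfect, the dual of a resolution of $R/I$ can be attached to the Koszul complex of the $a_i$, and the mapping cone resolves $R/J$ \cite{PS}. This gives the generators, the Betti numbers and the depth of $R/J$ together.

For $s>g$ these questions have been studied separately. The ring $R/J$ is Cohen-Macaulay under depth conditions on the Koszul homology of $I$ \cite{H,HVV,HU,Ha,CNT}. Ulrich \cite{U} proved that it is also Cohen-Macaulay if $R$ is Gorenstein, $I$ satisfies $G_s$, and
\begin{equation}\label{Ulrich}
\depth(R/I^k)\geq \dim R-g-k+1 \quad\text{for } 1\leq k\leq s-g+1.
\end{equation}
Chardin, Eisenbud and Ulrich \cite{CEU} showed that the vanishing of the modules $\Ext^{g+k}_R(R/I^k,R)$ alone is enough for Serre's condition $S_2$.

Generators of $J$ were described for certain $(g+1)$-residual intersections in \cite{KMU}. Bou\c{c}a and Hassanzadeh \cite{BH} gave a generating set, usually far from minimal, in terms of Koszul cycles, and Tarasova \cite{T1} extended it to ideals satisfying $G_s$ and a residual $S_2$ condition. Explicit free resolutions are known for complete intersections \cite{BKM}, perfect ideals of height two \cite{H}, and Gorenstein ideals of height three \cite{KU}. In all three cases $R/J$ is Cohen-Macaulay. A basic example where it is not is the ideal of $2\times 2$ minors of a generic $2\times n$ matrix. Here Eisenbud and Ulrich \cite{EU} computed depths, and Tarasova \cite{T2} proved that the $n$-residual intersections are sums of links. The latter paper starts from the question of how much of linkage theory, including the mapping cone, carries over to residual intersections.

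Our goal is to carry over the mapping cone itself. We assume $g\geq 2$ and define complexes $Q^j$ of free modules which depend only on $I$. If $j<g$, let $Q^j$ be the module $R$ placed in homological degree $j$. If $j\geq g$, take a free resolution $P$ of $I^{j-g+1}$, and let $Q^j$ be the minimal free resolution of the complex
\begin{equation*}
0\rightarrow P_0^*\rightarrow P_1^*\rightarrow\dots\rightarrow P_{j-2}^*\rightarrow \ker(P_{j-1}^*\rightarrow P_j^*)\rightarrow 0,
\end{equation*}
whose last term is placed in homological degree $1$.

\begin{restatable*}{thm}{mainResult}\label{main}
Let $s\geq g$. Suppose that $I$ satisfies $G_s$ and that $\Ext^j_R(R/I^{j-g},R)=0$ for $g<j\leq s$. Then every $s$-residual intersection $J=\fa:I$ is unmixed of height $s$, and $R/J$ and $R/\fa$ have free resolutions whose $i$-th terms are, respectively,
\begin{equation*}
\bigoplus_{j=0}^s \Wedge^jR^s\otimes Q^j_i
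\qquad\text{and}\qquad
\bigoplus_{j=0}^s \Wedge^jR^s\otimes Q^{j-1}_{i-1}.
\end{equation*}
Both resolutions are minimal if $\fa\subseteq \fm I$, and in particular for the generic residual intersection.
\end{restatable*}

There is no assumption on the characteristic, and $R$ need not be Gorenstein. For $s=g$ the hypotheses are empty, and we recover the mapping cone of linkage. For $s=g+1$ they hold for every perfect ideal which is generically a complete intersection. If $R$ is regular and $I$ satisfies $G_s$ and \eqref{Ulrich}, then $Q^j$ is just the shifted dual of the minimal resolution of $I^{j-g+1}$. The Betti numbers of the generic residual intersection are then
\begin{equation}\label{Betti}
\beta_i=\sum_{j=0}^s\binom{s}{j}\beta_{j-i}(I^{j-g+1}),
\end{equation}
where $I^k=R$ for $k\leq0$. This one formula covers the generic cases of \cite{BKM,H,KU}.

The theorem has three main consequences. First, the minimal generators of the generic residual intersection, apart from the $a_i$, are those of the modules $\bigwedge^jR^s\otimes\Ext^j_R(R/I^{j-g+1},R)$. This tells us exactly when it is a sum of links (Corollary \ref{generators}). Second, we obtain the depth of $R/J$ (Corollary \ref{depth}), and from it a converse to Ulrich's theorem: once certain embedded components of the powers are removed, \eqref{Ulrich} is necessary as well as sufficient (Theorem \ref{converse}). Third, the theorem applies to generic determinantal ideals of minors of any size, in an explicit range of $s$ (Theorem \ref{determinantal}). For the residual intersections of \cite{T2} we get all the generic Betti numbers (Corollary \ref{2xn}).

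The Ext condition comes from \cite{CEU}, and Koszul complexes on the powers of $I$ already underlie the exact sequences of \cite{U,CEU}. When $R$ is Gorenstein, the unmixedness of $J$ also follows from \cite{CEU}. When $R$ is regular and \eqref{Ulrich} holds, a resolution of the above shape can be extracted from \cite{U} by resolving the canonical module and dualizing. That approach needs $R/J$ to be Cohen-Macaulay. The new idea here is to cut off the dual resolution of each power at a different place. The Ext condition is what allows the pieces to be glued back together.

We carry out the gluing in Section \ref{Cones}. In Section \ref{Special} we treat the special case $\fa=I$, and use it to prove a vanishing theorem. Section \ref{Main} contains the proof of the main result and its consequences, and Section \ref{Det} treats determinantal ideals.

\section{Mapping Cones}\label{Cones}

In this section we construct the complexes of Theorem \ref{main}. Their acyclicity will be proved later.

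Throughout, $(R,\fm)$ is a Cohen-Macaulay local ring and $g\geq2$. So that we may localize freely, we only assume $\height(I)\geq g$ until the end of the proof of Theorem \ref{main}. The unit ideal has infinite height, and $I^k=R$ for $k\leq 0$. For $s\geq0$ we consider the condition
\begin{equation*}
(E_s)\qquad \Ext^j_R(R/I^{j-g},R)=0\quad\text{for } g<j\leq s.
\end{equation*}
Both $G_s$ and $(E_s)$ are preserved by localization, by flat local extensions, and by lowering $s$.

For a complex $X$ we write $X_i=X^{-i}$ and $X[1]_i=X_{i-1}$. We let $\tau_{\leq q}X$ be the truncation which keeps the cohomology in degrees at most $q$, and we put $\depth X=\inf\{q\mid H^q_\fm(X)\neq0\}$.

\begin{notation}
Fix an injective resolution $E$ of $R$, and let $L_j=\Hom_R(I^{j-g+1},E)$. Each $f\in I$ induces a map $L_j\rightarrow L_{j-1}$, by composition with multiplication by $f$. Let $C^j$ be the cone of the natural map $Q^j\rightarrow L_j[j]$.
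\end{notation}

If $j<g$, then $L_j=E$ and $C^j$ is exact. If $j\geq g$, then $Q^j$ is the minimal free resolution of $(\tau_{\leq j-1}L_j)[j]$, and $H^q(L_j)=\Ext^{q+1}_R(R/I^{j-g+1},R)$ for $q\geq1$. We will use the following immediate consequences:
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} If $j\geq1$, then $Q^j_i=0$ for $i\leq0$. If $j\geq g$, then $Q^j_1$ has rank $\mu(\Ext^j_R(R/I^{j-g+1},R))$.
\item\label{Q2} $H^q(C^j)=0$ for $q<0$. If $(E_s)$ holds and $j<s$, then also $H^0(C^j)=0$.
\end{enumerate}

\begin{notation}
For a sequence $\ub=b_1,\dots,b_i$ in $I$ and an integer $k$, let $D(\ub,k)$ be the subcomplex
\begin{equation*}
0\rightarrow I^{k-i}\Wedge^iR^i\rightarrow\dots\rightarrow I^{k-1}R^i\rightarrow I^k\rightarrow0
\end{equation*}
of the Koszul complex of $\ub$, with $I^k$ in degree $0$. Let $N(\ub,k)=\Hom_R(D(\ub,k),E)[i]$.
\end{notation}

Let $e\in\{0,1\}$, and let $\ua$ be a sequence of length $s$ in $I$. We abbreviate $N^e(\ua)=N(\ua,s-g+1-e)$. By the self-duality of the Koszul complex, $N^e(\ua)$ is the total complex of
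\begin{equation}\label{double}
0\rightarrow\Wedge^sR^s\otimes L_{s-e}\rightarrow\dots\rightarrow \Wedge^1R^s\otimes L_{1-e}\rightarrow L_{-e}\rightarrow0,
\end{equation}
where the horizontal maps are the Koszul differentials of $\ua$. Since $L_{-e}=E$, the element $1\in R$ gives a class in $H^0(N^e(\ua))$.

We make the construction for all sequences at once. Let $I=(f_1,\dots,f_r)$, let $B$ be an $r\times s$ matrix of indeterminates, let $S=R[B]$, and let $[\alpha_1,\dots,\alpha_s]=[f_1,\dots,f_r]B$. We grade $S$ by $\mathbb{Z}^s$, giving the $i$-th column of $B$ and the $i$-th basis vector of $R^s$ the $i$-th unit vector as degree. Tensoring the terms of \eqref{double} with $S$ and using the Koszul differentials of the $\alpha_i$, we get a graded complex $N^e$ of $S$-modules. It is filtered by its columns, with quotients
\begin{equation*}
U_j=S\otimes\Wedge^jR^s\otimes L_{j-e}[j],\qquad 0\leq j\leq s.
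\end{equation*}
Let $T_j=S\otimes\bigwedge^jR^s\otimes Q^{j-e}[e]$. There is a natural map $T_j\rightarrow U_j$.

\begin{lem}\label{construction}
Assume $(E_s)$. There are a graded complex $F^e$ of free $S$-modules, filtered by subcomplexes with quotients $T_0,\dots,T_s$, and a filtered graded map $\theta:F^e\rightarrow N^e$ which induces the natural maps $T_j\rightarrow U_j$. Modulo the entries of $B$, the complex $F^e$ is the direct sum of the $T_j$.
\end{lem}

\begin{proof}
We attach the $T_j$ one at a time, starting with $T_0=S$. Suppose that $1\leq j\leq s$ and that $\theta:F_{<j}\rightarrow N_{<j}$ has been constructed, where $N_{<j}$ consists of the first $j$ columns. Let $C$ be its cone. Then $C$ is filtered with quotients $S\otimes\bigwedge^iR^s\otimes C^{i-e}[e]$ for $i<j$. By \ref{Q2}, the cohomology of $C$ lies in degrees at least $1-e$.

The complex $N_{\leq j}$ is the cone of a map $U_j[-1]\rightarrow N_{<j}$. Consider the composition
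\begin{equation*}
T_j[-1]\rightarrow U_j[-1]\rightarrow N_{<j}\rightarrow C.
\end{equation*}
If $j-e<g$, then $C$ is exact. Otherwise $T_j[-1]$ lies in cohomological degrees at most $-e$, by \ref{Q1}. In both cases the composition is zero in the derived category of graded $S$-modules.

As $T_j[-1]$ is a bounded above complex of free modules, it follows that the map $T_j[-1]\rightarrow N_{<j}$ factors through $F_{<j}$, up to a graded homotopy. Let $F_{\leq j}$ be the cone of the resulting map $T_j[-1]\rightarrow F_{<j}$. The homotopy extends $\theta$ to $F_{\leq j}\rightarrow N_{\leq j}$, which completes the induction.

Finally, $T_j$ is generated in total degree $j$. So for $i<j$, the component of the differential from $T_j$ to $T_i$ has entries in the ideal $(B)$.
\end{proof}

Next we specialize. We allow a flat extension of $R$ so that the generic residual intersection is included.

\begin{lem}\label{specialize}
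Assume $(E_s)$. Let $R\rightarrow R'$ be a flat local map of Cohen-Macaulay rings, and let $S\rightarrow R'$ be an $R$-algebra map sending $\alpha_i$ to $a_i$. Write $\fa=(\ua)$ and $F^e(\ua)=F^e\otimes_SR'$, and form $N^e(\ua)$ over $R'$. Then:
\begin{enumerate}[label=$($\alph*$)$]
\item The map $H^q(F^e(\ua))\rightarrow H^q(N^e(\ua))$ is bijective for $q<0$ and injective for $q=0$.
\item $H^0(F^1(\ua))=R'/\fa$.
\item $H^0(F^0(\ua))=R'/K$ for an ideal $K\subseteq \fa:IR'$.
\end{enumerate}
\end{lem}

\begin{proof}
The columns of $N^e$ are extended from $R$. Thus $N^e\otimes_SR'$ is quasi-isomorphic to $N^e(\ua)$, by flat base change on each column. The cone of $\theta\otimes_SR'$ is filtered with quotients $R'\otimes\bigwedge^jR^s\otimes C^{j-e}[e]$ for $j\leq s$. These have no cohomology in negative degrees, by \ref{Q2}. This proves (a).

By \ref{Q1}, only $T_0$ contributes to $F^e$ in degree $0$, and only $T_1$ contributes to $F^1$ in homological degree $1$. The map between these terms of $F^1$ is the first Koszul differential. This gives (b), and it shows that $H^0(F^0(\ua))=R'/K$ for some ideal $K$.

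By (a), the ideals $K$ and $\fa$ are the annihilators of the class of $1$ in $H^0(N^0(\ua))$ and in $H^0(N^1(\ua))$, respectively. Let $f\in I$. Multiplication by $f$ maps $D(\ua,s-g)$ to $D(\ua,s-g+1)$. The dual map $N^0(\ua)\rightarrow N^1(\ua)$ sends the class of $1$ to $f$ times the class of $1$. Therefore $fK\subseteq\fa$.
\end{proof}

\section{Special Case}\label{Special}

By Lemma \ref{specialize}, we need to show that $N^e(\ua)$ has no cohomology in negative degrees. At primes of height at least $s$ this will follow by counting depths. At the remaining primes we have $\fa=I$, so we begin with that case.

The following lemma is a standard general position argument \cite{AN,U}.

\begin{lem}\label{general position}
Suppose that $R/\fm$ is infinite, that $I\neq R$, and that $\mu(I_\fp)\leq\height(\fp)$ for all $\fp\supseteq I$. Then $I$ has a minimal generating sequence $b_1,\dots,b_\mu$ with the following properties, where $\fb_i=(b_1,\dots,b_i)$. For all $i$ we have $\height(\fb_i:I)\geq i$, and for $i<\mu$ no prime of height $i$ containing $\fb_i:I$ contains $b_{i+1}$.
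\end{lem}

\begin{proof}
For $l\geq1$, let $Z_{i,l}$ be the closed set of primes $\fp\supseteq I$ with $\mu((I/\fb_i)_\fp)\geq l$. We choose the $b_i$ so that the primes in $Z_{i,l}$ have height at least $i+l$, and the primes containing $\fb_i$ but not $I$ have height at least $i$. For $i=0$ this holds by assumption.

Given $\fb_i\neq I$, choose $b_{i+1}\in I$ outside $\fb_i+\fm I$, outside the minimal primes of $\fb_i$ which do not contain $I$, and outside $(\fb_i+\fp I)_\fp$ for each minimal member $\fp$ of each $Z_{i,l}$. This is possible since $I$ is not a finite union of proper submodules. A prime of height $i+l$ in $Z_{i+1,l}$ would be minimal in $Z_{i,l}$ and would not lie in $Z_{i,l+1}$, which contradicts the choice of $b_{i+1}$. So both conditions hold for $i+1$.

A prime containing $\fb_i:I$ either lies in $Z_{i,1}$, or contains $\fb_i$ but not $I$. The lemma follows.
\end{proof}

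The next lemma concerns $d$-sequences. The first step of its proof is due to Huneke \cite{Hd}.

\begin{lem}\label{d-sequence}
Let $I=(b_1,\dots,b_\mu)$ and $\fb_i=(b_1,\dots,b_i)$. Suppose that $b_1,\dots,b_g$ is a regular sequence, and that $b_{i+1}$ is regular on $I/\fb_i$ for $0\leq i<\mu$. Then $D(\ub,k)$ is exact for $k\geq\mu-g+1$.
\end{lem}

\begin{proof}
We first show that $\fb_i\cap I^k=\fb_iI^{k-1}$ for $k\geq1$, by descending induction on $i$ and ascending induction on $k$. The cases $i=\mu$ and $k=1$ are clear. Otherwise, an element of $\fb_i\cap I^k$ lies in $\fb_{i+1}I^{k-1}$. So it has the form $y+b_{i+1}z$ with $y\in\fb_iI^{k-1}$ and $z\in I^{k-1}\subseteq I$. Since $b_{i+1}z\in\fb_i$, we get $z\in\fb_i\cap I^{k-1}=\fb_iI^{k-2}$, as needed. Thus $I^k/\fb_iI^{k-1}$ embeds in $I/\fb_i$.

Write $D(i,k)=D(b_1,\dots,b_i,k)$. We show by induction on $i$ that $D(i,k)$ has no homology in positive degrees for $k\geq\max\{1,i-g+1\}$. The case $i=0$ is clear. If $k=1$, then $i\leq g$, and the claim follows from the acyclicity of the Koszul complex. If $k\geq2$, then $D(i,k)$ is the cone of
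\begin{equation*}
D(i-1,k-1)\xrightarrow{\ b_i\ }D(i-1,k).
\end{equation*}
Both complexes are acyclic by induction. Their zeroth homology modules embed in $I/\fb_{i-1}$, on which $b_i$ is regular. So the cone is acyclic.

For $i=\mu$ we also have $H_0(D(\mu,k))=I^k/I^k=0$.
\end{proof}

We now prove the special case and the vanishing theorem together, since each is needed in the proof of the other.

\begin{thm}\label{vanishing}
Suppose that $I$ satisfies $G_s$ and $(E_s)$.
\begin{enumerate}[label=$($\alph*$)$]
\item Let $\fp$ be a prime of height less than $s$, and let $\ub$ be a generating sequence of $I_\fp$ of length $i$. Then $D(\ub,k)$, formed over $R_\fp$, is exact for $k\geq i-g+1$.
\item Let $\ua$ be a sequence of length $s$ in $I$ with $\height((\ua):I)\geq s$, and let $k\geq s-g$. Then $H^q(N(\ua,k))=0$ for $q<0$, and the associated primes of $H^0(N(\ua,k))$ have height at most $s$.
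\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $s$, for all $R$ and $I$ at once. If $s=0$, then (a) is empty, and (b) holds because the associated primes of $\Hom_R(I^k,R)$ have height $0$. Let $s>0$.

Note that if a sequence $\ub$ of length $i$ generates a proper ideal with $\mu$ minimal generators, then a change of basis turns it into a minimal generating sequence $\ub'$ followed by zeros. Hence
\begin{equation}\label{zeros}
D(\ub,k)\cong\bigoplus_{l=0}^{i-\mu}\Wedge^lR^{i-\mu}\otimes D(\ub',k-l)[l].
\end{equation}

(a) We may replace $R$ by $R_\fp$ and assume that the residue field is infinite. If $I=R$, then $D(\ub,k)$ is an exact Koszul complex. Otherwise, by \eqref{zeros}, it is enough to treat one minimal generating sequence. We take the sequence $b_1,\dots,b_\mu$ of Lemma \ref{general position}, and we note that $\mu\leq\dim R<s$.

Let $i<\mu$. By Lemma \ref{specialize}, the module $R/\fb_i$ embeds in $H^0(N(b_1,\dots,b_i,i-g))$. By induction, its associated primes have height at most $i$. So the associated primes of $I/\fb_i$ have height $i$ and contain $\fb_i:I$, and therefore they do not contain $b_{i+1}$. Moreover $\height(\fb_g)\geq\min\{\height(I),\height(\fb_g:I)\}\geq g$, so $b_1,\dots,b_g$ is a regular sequence. Now Lemma \ref{d-sequence} applies.

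(b) Write $N=N(\ua,k)$. First let $\fp$ have height less than $s$, so that $\ua$ generates $I_\fp$. If $I_\fp=R_\fp$, then $N_\fp$ is exact. Otherwise we apply \eqref{zeros} with $\mu=\mu(I_\fp)<s$. By (a), all the summands are exact, except possibly the one with $k=s-g$ and $l=s-\mu$. The contribution of that summand to $N_\fp$ is $N(\ub',\mu-g)$, which has no cohomology in negative degrees by induction. So $H^q(N)_\fp=0$ for $q<0$.

For a finitely generated module $M$ and any prime $\fp$, we have
\begin{equation}\label{depthHom}
\depth \mathbf{R}\!\Hom_{R_\fp}(M_\fp,R_\fp)\geq\height(\fp),
\end{equation}
because local cohomology commutes with $\mathbf{R}\!\Hom(M_\fp,-)$. The complex $N$ is filtered by such complexes, shifted by at most $s$. Thus $\depth N_\fp\geq\height(\fp)-s$.

Suppose that $N$ has cohomology in negative degrees, and let $\fp$ be minimal in the support of $\bigoplus_{q<0}H^q(N)$. We have seen that $\height(\fp)\geq s$, so $\depth N_\fp\geq0$. However, the lowest nonzero cohomology module of $N_\fp$ has finite length and lies in a negative degree, so $\depth N_\fp<0$. This is a contradiction.

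It follows that $H^0_\fp(H^0(N)_\fp)=H^0_\fp(N_\fp)$ for every $\fp$, and this module is zero if $\height(\fp)>s$.
\end{proof}

\section{Main Result}\label{Main}

We can now show that the complexes of Section \ref{Cones} are resolutions, and identify what they resolve.

\mainResult

\begin{proof}
Choose $S\rightarrow R$ sending $\alpha_i$ to $a_i$. The complexes $F^0(\ua)$ and $F^1(\ua)$ have the stated terms. By Theorem \ref{vanishing} and Lemma \ref{specialize}, they resolve $R/K$ and $R/\fa$. Here $K\subseteq J$, and $R/K$ embeds in $H=H^0(N^0(\ua))$.

Let $D=D(\ua,s-g+1)$. By Theorem \ref{vanishing}(a), the complex $D$ is exact at all primes of height less than $s$. Together with Theorem \ref{vanishing}(b), this shows that every associated prime $\fp$ of $H$ has height $s$. At such a prime the homology of $D$ has finite length, and $\depth R_\fp=s$. Thus
\begin{equation*}
H_\fp=\Ext^s_R(D,R)_\fp\cong\Ext^s_R(I^{s-g+1}/\fa I^{s-g},R)_\fp.
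\end{equation*}
Since $JI\subseteq\fa$, this module is annihilated by $J$. So $JH$ vanishes at every associated prime of $H$, which means that $JH=0$. Therefore $J=K$, and $J$ is unmixed of height $s$.

If $\fa\subseteq\fm I$, we may choose $S\rightarrow R$ so that it sends the entries of $B$ into $\fm$. Since the $Q^j$ are minimal, so are both resolutions, by the last assertion of Lemma \ref{construction}.

The same proof works for any $S\rightarrow R'$ as in Lemma \ref{specialize}. The generic residual intersection $\Jgen=(\alpha_1,\dots,\alpha_s):IS$ has height at least $s$, because $I$ satisfies $G_s$ \cite[Section 3]{HU}. So we may take $R'=S_{(\fm,B)}$. As $F^0$ is graded, it follows that $F^0$ is the minimal graded free resolution of $S/\Jgen$, and likewise for $F^1$ and $S/(\alpha_1,\dots,\alpha_s)$.
\end{proof}

In the next three corollaries, $I$ has height $g$ and satisfies the hypotheses of Theorem \ref{main}, and $J=\fa:I$ is an $s$-residual intersection. The first says that $\Jgen$ is a deformation of $J$. For other results of this kind, see \cite{HU,T2,HV}.

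\begin{cor}\label{deformation}
Let $\pi:S\rightarrow R$ send $\alpha_i$ to $a_i$. Then $\pi(\Jgen)=J$, and $\Tor_i^S(S/\Jgen,R)=0$ for $i>0$.
\end{cor}

\begin{proof}
The complex $F^0$ resolves $S/\Jgen$, and $F^0\otimes_SR$ resolves $R/J$.
\end{proof}

For $\sigma\subseteq\{1,\dots,s\}$, we write $\fa_\sigma=(a_i\mid i\in\sigma)$.

\begin{cor}\label{generators}
Let $W_j=\Ext^j_R(R/I^{j-g+1},R)$, and let $\Sigma$ be the set of $j$ with $g\leq j\leq s$ and $W_j\neq0$. Then
\begin{equation*}
J=\sum_{|\sigma|\in\Sigma}\fa_\sigma:I
\qquad\text{and}\qquad
\mu(J)\leq s+\sum_{j\in\Sigma}\binom{s}{j}\mu(W_j),
\end{equation*}
with equality in the second formula if $\fa\subseteq\fm I$. The ideal $\Jgen$ is the sum of the links $(\alpha_i\mid i\in\sigma):IS$ with $|\sigma|=g$ if and only if $\Sigma=\{g\}$.
\end{cor}

\begin{proof}
The bound is the rank of $F^0$ in homological degree $1$, by \ref{Q1}. The generators of $\Jgen$ given by $F^0$ are the $\alpha_i$, together with $\mu(W_{|\sigma|})$ elements for each $\sigma$ with $|\sigma|\in\Sigma$. Such an element $x$ has as its degree the indicator vector of $\sigma$. Comparing degrees in $xI\subseteq(\alpha_1,\dots,\alpha_s)$, we get $xI\subseteq(\alpha_i\mid i\in\sigma)$. Since $g\in\Sigma$, the first formula follows for $\Jgen$, and then for $J$ by Corollary \ref{deformation}.

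By the case $s=g$, the links in the last assertion are generated in total degrees at most $g$. On the other hand, $\Jgen$ has a minimal generator of total degree $j$ for each $j\in\Sigma$.
\end{proof}

If $R/\fm$ is infinite, we can choose the generators of $\fa$ so that any $g$ of them form a regular sequence. So if $\Sigma=\{g\}$, then every $s$-residual intersection of $I$ is a sum of links.

\begin{cor}\label{depth}
Let $c=\min\{\depth Q^j\mid 0\leq j\leq s\}$. Then $\depth (S/\Jgen)_{(\fm,B)}=c+rs$. Moreover $\depth R/J\geq c$, with equality if $\fa\subseteq\fm I$.
\end{cor}

\begin{proof}
The inequality holds because $F^0(\ua)$ is filtered by sums of the $Q^j$. Tensoring with the Koszul complex on $rs$ elements of the maximal ideal lowers depth by exactly $rs$. If we use the entries of $B$, then $F^0$ becomes $\bigoplus_j\bigwedge^jR^s\otimes Q^j$, which has depth $c$. If $\fa\subseteq\fm I$, we may instead use the entries of $B-\pi(B)$, and then $F^0$ becomes $R/J$.
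\end{proof}

We use this to characterize Cohen-Macaulayness. Let $I^{\langle k\rangle}$ be the intersection of the primary components of $I^k$ of height less than $g+k$.

\begin{thm}\label{converse}
Let $R$ be Gorenstein of dimension $d$, and let $I$ have height $g$ and satisfy $G_s$, where $s\geq g$. Suppose that, for $1\leq k\leq s-g$, the ideal $I^k$ has no associated prime of height $g+k$. The following are equivalent:
\begin{enumerate}[label=$($\alph*$)$]
\item The generic $j$-residual intersection of $I$ is Cohen-Macaulay for $g\leq j\leq s$.
\item $\depth(R/I^{\langle k\rangle})\geq d-g-k+1$ for $1\leq k\leq s-g+1$.
\end{enumerate}
If they hold, then every $j$-residual intersection of $I$ with $g\leq j\leq s$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
Let $g\leq j\leq s$ and $k=j-g+1$, and put $X_j=\mathbf{R}\!\Hom_R(I^{\langle k\rangle},R)$. The module $I^{\langle k\rangle}/I^k$ has grade at least $j+1$, and at least $j+2$ if $j<s$. Hence
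\begin{equation*}
Q^j\simeq(\tau_{\leq j-1}X_j)[j],
\qquad\text{and}\qquad
\Ext^{j+1}_R(R/I^k,R)\cong\Ext^{j+1}_R(R/I^{\langle k\rangle},R)\ \text{ if } j<s.
\end{equation*}
As $R$ is Gorenstein, the inequality in (b) for this $k$ says that $\Ext^i_R(R/I^{\langle k\rangle},R)=0$ for $i>j$, that is, $\tau_{\leq j-1}X_j\simeq X_j$. In particular, the inequalities for $k\leq s-g$ imply $(E_s)$.

If (b) holds, then $\depth Q^j\geq d-j$ for all $j\leq s$, by \eqref{depthHom}. So (a) and the last assertion follow from Corollary \ref{depth}.

Now assume (a). By induction on $s$, we have (b) for $k\leq s-g$, and hence $(E_s)$. Let $k=s-g+1$, and let $C$ be the cone of $\tau_{\leq s-1}X_s\rightarrow X_s$. Suppose that $C$ is not exact. Let $\fp$ be minimal in the support of its cohomology, and let $h=\height(\fp)$.

The formation of $\Jgen$ commutes with localization at $\fp$. So (a) and the proof of Corollary \ref{depth} give $\depth(\tau_{\leq s-1}X_s)_\fp\geq h$. By \eqref{depthHom}, we get $\depth C_\fp\geq h-1$. Since the cohomology of $C_\fp$ has finite length, it lies in degrees at least $h-1$. Thus $\Ext^i_R(R/I^{\langle k\rangle},R)_\fp\neq0$ for some $i\geq\max\{h,s+1\}$. As $R_\fp$ is Gorenstein, this forces $i=h$, and $\fp$ is an associated prime of $I^{\langle k\rangle}$. But those primes have height at most $s$, which is a contradiction.
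\end{proof}

The hypotheses of Theorem \ref{converse} hold if $I$ is unmixed and is a complete intersection locally in codimension at most $s$. In that case $I^{\langle k\rangle}$ is the $k$-th symbolic power for $k\leq s-g+1$. So for such ideals, Ulrich's condition \eqref{Ulrich} on the symbolic powers is necessary and sufficient.

\section{Determinantal Ideals}\label{Det}

In this section we check the hypotheses of Theorem \ref{main} for determinantal ideals. Let $\mathbf{k}$ be a field of characteristic $0$, and let $X$ be a generic $m\times n$ matrix. Let $R$ be $\mathbf{k}[X]$ localized at its homogeneous maximal ideal, and let $I=I_t(X)$, where $2\leq t\leq m\leq n$. We put
\begin{equation*}
u=m-t+1,\qquad \delta=n-m,\qquad g=\height(I)=u(u+\delta).
\end{equation*}
The ideal $I$ is a complete intersection away from $V(I_{t-1}(X))$, which has codimension $g+2u+\delta+1$.

\begin{lem}\label{Ext of powers}
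Let $i\leq g+2u+\delta$ and $k\geq1$. Then $\Ext^i_R(R/I^k,R)\neq0$ if and only if $i=g+v\delta+2w$ for integers $v$ and $w$ with
\begin{equation*}
0\leq v\leq t-1,\qquad 0\leq w\leq v(u-1),\qquad vu-w\leq k-1.
\end{equation*}
\end{lem}

\begin{proof}
In this range we may replace $I^k$ by the symbolic power $I^{(k)}$. Let $l=t-1$. By Raicu's theorem \cite{R}, the vector space $\Ext^i(R/I^{(k)},R)$ is the direct sum of spaces $\Ext^i(J_{z,l},R)$. Here the $J_{z,l}$ are the modules of \cite{RW}, and $z=(z_1,\dots,z_m)$ runs over the partitions with $z_1=\dots=z_t$ and $z_t+\dots+z_m\leq k-1$.

By \cite[Theorem 3.3]{RW}, in the form given in \cite[Section 2.2]{R}, such a summand is nonzero if and only if there are integers $0\leq t_0\leq t_1\leq\dots\leq t_u=l$ with
\begin{equation*}
t_1-t_0\leq z_m,\qquad t_{c+1}-t_c\leq z_{m-c}-z_{m+1-c}\ \ (1\leq c<u),\qquad i=mn-l^2-t_0\delta-2\sum_{c=1}^ut_c.
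\end{equation*}
Put $v=l-t_0$ and $w=\sum_{c=1}^u(l-t_c)$. The last equation becomes $i=g+v\delta+2w$, and $w$ can take any value from $0$ to $v(u-1)$. The inequalities give $z_{m+1-c}\geq t_c-t_0$ for $1\leq c\leq u$, and they are satisfied when equality holds for all $c$. So the least possible value of $z_t+\dots+z_m$ is $vu-w$.
\end{proof}

\begin{thm}\label{determinantal}
Assume $g\geq3$. Let $\nu=2m-n-t+1$, and let
\begin{equation*}
\rho=g+(n-m)+2\max\{0,\lceil\nu/3\rceil\}.
\end{equation*}
\begin{enumerate}[label=$($\alph*$)$]
\item If $g\leq s<\rho$, then Theorem \ref{main} applies to $I$, and every $s$-residual intersection of $I$ is a sum of links.
\item If $\nu$ is a nonnegative multiple of $3$, then Theorem \ref{main} also applies for $s=\rho$ and $s=\rho+1$. In these cases the generic residual intersection is not a sum of links, and Corollary \ref{generators} holds with $\Sigma=\{g,\rho\}$.
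\end{enumerate}
\end{thm}

\begin{proof}
Note that $\nu=u-\delta$. In all cases $s\leq g+2u+\delta$, so $I$ satisfies $G_s$, and Lemma \ref{Ext of powers} applies for $i\leq s$. Let $g<j\leq s$, and write $j=g+v\delta+2w$ as in the lemma, so that $v\geq1$. The inequality $vu-w\leq k-1$ becomes
\begin{equation*}
3w\geq v\nu\quad\text{for } k=j-g+1,
\qquad\qquad
3w> v\nu\quad\text{for } k=j-g.
\end{equation*}
Either one implies $w\geq\max\{0,\lceil\nu/3\rceil\}$, and hence $j\geq\rho$. So for $s<\rho$ we have $(E_s)$ and $\Sigma=\{g\}$. This proves (a).

In case (b), the second inequality implies $w\geq\nu/3+1$, and hence $j\geq\rho+2$. So $(E_{\rho+1})$ holds. Since $g\geq3$ and $\nu\geq0$, we have $u\geq2$ and $\rho-g\geq2$. Thus $v=1$ and $w=\nu/3$ are allowed values, and $\rho\in\Sigma$. Any other solution of the first inequality either has $v=1$ and $j\geq\rho+2$, or has $v\geq2$ and $j-g\geq2(\rho-g)$. So $\rho+1\notin\Sigma$.
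\end{proof}

For example, the $2\times2$ minors of a generic $4\times4$ matrix have $g=9$ and $\rho=11$. Their $10$-residual intersections are sums of links, but the generic $11$-residual intersection is not. In general $\rho\geq g+2$, so (a) always includes $s=g+1$. For a $2\times n$ matrix, that case is the main theorem of \cite{T2}.

We end by working out the resolution for a $2\times n$ matrix. Depths of residual intersections of this ideal were first computed in \cite{EU}.

\begin{cor}\label{2xn}
Let $I$ be the ideal of $2\times2$ minors of a generic $2\times n$ matrix, where $n\geq4$. Let $J=\fa:I$ be an $s$-residual intersection with $\fa\subseteq\fm I$, or the generic one. If $n\leq s\leq2n-4$, then the quotient by $J$ has projective dimension $s+3$. If $s=n$, then its Betti numbers for $i\geq1$ are
\begin{equation*}
\beta_i=\varepsilon_i\binom{n}{i}+n\,\beta_{n-1-i}(I)+\binom{2n}{n-3+i}-\beta_{n-1-i}(I^2),
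\end{equation*}
where $\varepsilon_i=1$ for $i\leq n-2$, and $\varepsilon_i=0$ otherwise.
\end{cor}

\begin{proof}
Here $g=n-1$ and $\rho=2n-3$. The powers of $I$ have linear resolutions, of length at most $2n-4$ \cite[Theorem 5.4]{ABW}. So by Lemma \ref{Ext of powers}, for $j>g$ the complex $L_j$ has cohomology exactly in degrees $0$, $n-2$ and $2n-4$. The last of these modules has finite length. By \eqref{depthHom}, we get $\depth Q^j=2n-3-j$ for $g<j\leq2n-4$, while $\depth Q^j\geq 2n-j$ for $j\leq g$. The first assertion now follows from Corollary \ref{depth}.

Let $s=n$. The first two terms of the formula come from the $Q^j$ with $j\leq g$. To compute $Q^n$, we work over the polynomial ring. Let $P$ be the minimal resolution of $I^2$, so that $P_p^*$ is generated in degree $-4-p$. By the description of the Ext modules in \cite{RW,R}, we have $H^{2n-4}(P^*)\cong\mathbf{k}$, and $H^{n-2}(P^*)$ lies in degrees at least $-n-1$. Also $H^0(P^*)=R$. So for $p<2n-4$, the module $H^p(P^*)$ is zero in degree $-4-p$.

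The map $P^*\rightarrow\mathbf{k}[4-2n]$ lifts to the Koszul complex on the $2n$ variables. The lift consists of scalar matrices $\phi_p:P_p^*\rightarrow\bigwedge^{2n-4-p}R^{2n}$, and $\phi_{2n-4}$ is bijective. Suppose that $\phi_{p+1}$ is injective. An element of degree $-4-p$ in the kernel of $\phi_p$ is then a cocycle. It is not a coboundary unless it is zero, since $P$ is minimal. So it is zero, and $\phi_p$ is injective.

Thus all the $\phi_p$ are split injective, and $Q^n$ is the cokernel of $\phi$, shifted. Its $i$-th term is the cokernel of $\phi_{n-1-i}$, which gives the last two terms of the formula.
\end{proof}

For $n=s=4$, the Betti numbers of $I$ are $6,8,3$, and those of $I^2$ are $20,40,28,8,1$. So the generic residual intersection has Betti numbers $1,16,54,74,56,28,8,1$.

The same ideals show that the Ext condition cannot be dropped from Theorem \ref{main}. For $s=2n-3$ the ideal $I$ still satisfies $G_s$, but $(E_s)$ fails. Now $2n-3$ general linear combinations of the minors generate a proper reduction $\fa$ of $I$, which agrees with $I$ on the punctured spectrum. So $\fa:I$ is an $s$-residual intersection of height $2n>s$. We do not know a resolution in this case.

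\end{document}
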